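# Invasion and retreat along an environmental gradient: Gaussian fronts in the Kirkpatrick–Barton model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a population that spreads along an environmental gradient while adapting to it. In the Kirkpatrick–Barton model, gene flow from the core hinders adaptation at the edge, and simulations display fronts ahead of which maladaptation is unbounded. Rigorous constructions have been limited to scalar simplifications and to perturbative waves with bounded maladaptation.

We construct the unbounded fronts for the full system. Let $A$ be the genetic variance and $B$ the gradient. If $A\le 1/5$ or $A\ge 12$, a front with linearly growing maladaptation and a Gaussian tail exists if and only if $B>A/\sqrt2$. For $A\le1/5$, our front invades when $B^2\le 2A/3+A^2/2$ and retreats when $B^2\ge 2A$. For every $A>0$, invading, standing and retreating fronts of this type exist for suitable gradients.

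## 1 Introduction

A species that extends its range meets conditions to which it is not yet adapted. At the same time, its sparse marginal populations receive migrants from the dense core, whose traits suit another place. This gene flow may slow the expansion, stop it, or reverse it.

Kirkpatrick and Barton [4] described this conflict through the density $N$ and the mean $Z$ of a trait whose optimum at location $x$ is $Bx$:
$$
\begin{cases}
\partial_tN-\partial_{xx}N=\big(1-\tfrac12(Z-Bx)^2-N\big)N,\\[2pt]
\partial_tZ-\partial_{xx}Z=2\,\partial_x(\log N)\,\partial_xZ+A(Bx-Z).
\end{cases}\tag{1}
$$
Here $A,B>0$, and the scaling is that of [9]. Raoul [11] derived the model rigorously from a structured population model.

System (1) has no known comparison principle, and its drift is singular at low density. Mirrahimi and Raoul [9] constructed fronts for a scalar equation obtained formally as $A\to0$; another simplification is studied in [8]. Approximate speeds are given in [6].

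The closest rigorous work is by Miller [7]. She used singular perturbation theory to construct localized steady states, and traveling waves along which $Bx-Z$ stays bounded. She also exhibited numerically waves with "unbounded trait mean differential". To our knowledge, their existence has not been proved for any value of the parameters. This is the problem we address.

Our starting point is the work of Nadin, Strugarek and Vauchelet [10] (see also [5]) on bistable fronts hindered by the same drift, with $N$ prescribed. They view a blocked front as a phase-plane trajectory, locate it by a two-parameter shooting, and control it by following an energy as a function of the unknown, a device going back to [1].

We carry this scheme over to (1), where the population creates its own density gradient and the phase space has dimension four. The shooting parameters are the speed and the amplitude of the tail. The main task is to find a region whose boundary the orbits cannot graze, as in Ważewski's method [12].

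Section 2 states the results and Section 3 recalls three classical tools. Section 4 describes the leading edge, Section 5 constructs the fronts, and Section 6 discusses what remains open.

## 2 Main results

### 2.1 Statement of the results

**Definition 2.1.** A *front* of speed $c$ is a solution of (1) of the form $N=\tilde N(x-ct)$, $Bx-Z=\tilde U(x-ct)$, with
$$\tilde N'<0,\qquad 0<\tilde U'<B,\qquad (\tilde N,\tilde U)(-\infty)=(1,0),\qquad \tilde N(+\infty)=0.$$
It is *unbounded* if $\tilde U(+\infty)=+\infty$, and *Gaussian* if $\tilde U'$ has a positive limit at $+\infty$.

Throughout, we write $a:=B/\sqrt2-A/2$.

**Proposition 2.2.** Along an unbounded front, $\partial_xZ\to A/\sqrt2$ at $+\infty$, so that $a\ge0$. The front is Gaussian if and only if $a>0$. In that case
$$\log\tilde N(y)\sim-\frac a2y^2\quad(y\to+\infty),\qquad c<\frac{2A}{\sqrt{A^2+2B^2}}.$$

**Theorem 2.3.** Let $0<A\le1/5$ or $A\ge12$. A Gaussian front exists if and only if $B>A/\sqrt2$. When $A\le1/5$, it can be chosen with
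$$c>0\ \text{ if }\ B^2\le\tfrac23A+\tfrac12A^2,\qquad c<0\ \text{ if }\ B^2\ge2A.$$

**Theorem 2.4.** Let $A>0$ be arbitrary.

1. For every $B\ge(A+2)/\sqrt2$ there is a Gaussian front with $c<0$.
2. There is $c_0>0$ such that every $c\in[-c_0,c_0]$ is the speed of a Gaussian front for some $B$.

All the fronts we construct have a strictly log-concave density.

### 2.2 Biological interpretation

Ahead of a Gaussian front, the trait cline has slope $A/\sqrt2$, whatever the environmental gradient. Pioneers therefore lag further and further behind the optimum.

For $A\le1/5$, Theorem 2.3 gives invading fronts up to $B\approx0.82\sqrt A$ and retreating fronts from $B\approx1.42\sqrt A$ onwards. The retreat is due to gene flow, since an isolated population could adapt and persist at every location. For comparison, the values of $A$ explored in [4] lie in $[0.001,1]$ (see [9]).

## 3 A brief recall on invariant manifolds and shooting

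We use three classical facts.

* **Center-stable manifold** [3]. Near an equilibrium of a smooth vector field depending smoothly on parameters, there is a locally invariant graph over the center-stable subspace. It is of class $C^5$ jointly with the parameters, and contains every orbit that stays near the equilibrium for all positive times.
* **Perron–Frobenius theorem** [2]. A nontrivial closed convex pointed cone that is invariant under a linear flow $e^{t\mathcal A}$ contains an eigenvector of $\mathcal A$.
* **Winding number.** A continuous map from a rectangle to $\mathbb R^2$ vanishes somewhere if the image of the boundary winds around $0$.

## 4 Proofs for the leading edge

### 4.1 A change of variables

Set
$$\alpha=\frac{A}{\sqrt2B},\quad\varepsilon=\alpha^2,\quad k=\frac{B^2}A,\quad\gamma=\frac c{2\alpha},\quad\rho=1-\varepsilon\gamma^2.$$
Then $A=2k\varepsilon$ and $a=k\alpha(1-\alpha)$. As functions of $\xi=\alpha(x-ct)$, let
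$$n=N,\quad v=-\frac{n'}n,\quad u=\frac{Bx-Z}{\sqrt2},\quad g=\frac{\partial_xZ}B,\quad p=1-g.$$
The traveling wave equations become
$$
\begin{aligned}
n'&=-vn,&\qquad\varepsilon v'&=m:=1-u^2-n+\varepsilon v(v-2\gamma),\\
u'&=kp,&p'&=r:=2(u-vg-\gamma p).
\end{aligned}\tag{2}
$$
We also consider solutions of (2) with $n\equiv0$. Write
$$\sigma=2(v-\gamma),\qquad R=\exp\Big(-\int^\xi\sigma\Big),\qquad f=kpg,\qquad M=m+n=\rho-u^2+\varepsilon(v-\gamma)^2.$$
Differentiation gives
$$m'=\sigma m+nv-2kup,\qquad r'=\sigma r+2kp-2gm/\varepsilon,\tag{3}$$
$$m''=\sigma m'+m(2m+n)/\varepsilon-nv^2-2k^2p^2-2kur,\tag{4}$$
$$\big[R\,(\varepsilon(v-\gamma)-\gamma g)\big]'=R\,\big[\rho-\gamma^2-(u-\gamma)^2-n-\varepsilon(v-\gamma)^2\big].\tag{5}$$

### 4.2 The point at infinity

Where $u>0$, put $z=1/u$, $w=v/u$ and $d\tau=u\,d\xi$. Then
$$
\begin{aligned}
z_\tau&=-kpz^3,&\quad\varepsilon w_\tau&=\varepsilon w^2-1-2\gamma\varepsilon wz+z^2(1-n-\varepsilon kwp),\\
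n_\tau&=-wn,&g_\tau&=2(wg-1+\gamma pz).
\end{aligned}\tag{6}
$$

**Proof of Proposition 2.2.** Along an unbounded front, $\tau\to\infty$, $z\to0$ and $w>0$. For each $\delta>0$, if $|w-1/\alpha|>\delta$ at a sufficiently late time, then $w$ blows up or becomes negative. Hence $w\to1/\alpha$.

Since $g$ is bounded, its equation then forces $g\to\alpha$. Thus $u'\to k(1-\alpha)$ and $v\sim u/\alpha$, which gives the asymptotics.

If $\gamma>0$ and $\rho\le\gamma^2$, integrating (5) from $+\infty$ gives
$$\varepsilon(v-\gamma)\ge\gamma g.\tag{7}$$
This fails at $-\infty$. Hence $\gamma<(1+\varepsilon)^{-1/2}$, which is the bound on $c$. ∎

From now on $A$ is fixed, and $(B,\gamma)$ ranges over a compact rectangle on which $\alpha<1$. We take this rectangle as large as needed.

System (6) has the equilibrium $(z,n,w,g)=(0,0,1/\alpha,\alpha)$, with eigenvalues $0,-1/\alpha,2/\alpha,2/\alpha$. Its center-stable manifold is a graph $w=W(z,n)$, $g=G(z,n)$.

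For $0\le z,n\le\eta$ with $\eta$ small, $w$ and $p$ are bounded below by positive constants on the graph, so $z$ and $n$ do not increase. This part of the graph is therefore unique, and the local graphs patch together over the parameter rectangle. The invariance equation gives
$$W(z,0)=\tfrac1\alpha+\gamma z+O(z^2),\qquad G(z,0)=\alpha-\alpha\gamma z+G_2z^2+O(z^3),\tag{8}$$
where $G_2=\alpha(1-a)/2$ when $\gamma=0$.

Fix $z_1\in(0,\eta]$. For $\nu\in[0,\eta]$, the **tail orbit** of amplitude $\nu$ is the solution of (2) lying on the graph with $(z,n)=(z_1,\nu)$ at $\xi=0$. The line $z=0$, $w=1/\alpha$, $g=\alpha$ is invariant. Taking $z_1$ small, we may thus assume that
$$\text{the tail orbit }\nu=\eta\text{, followed backwards, reaches }n=2\text{ while }v>0.\tag{9}$$

Along tail orbits, $n$ decays exponentially in $\tau$ and $z$ only algebraically. Hence $n=O(z^5)$, and (8) gives, uniformly in $(\nu,B,\gamma)$,
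$$m=a+O(z),\qquad r=kpz^2\big(-\alpha\gamma+2G_2z+O(z^2)\big).\tag{10}$$
The weight $R$ has Gaussian decay, so all boundary terms at $+\infty$ below vanish.

## 5 Proofs for the existence of fronts

### 5.1 Preliminaries

Let $\gamma^\pm=\max(\pm\gamma,0)$, $\theta=2\gamma^+$ and $\kappa=\frac12\big(\gamma+\sqrt{\gamma^2+2k}\big)$. Define
$$Y=r+\theta p,\qquad L=u-\kappa p,\qquad\Theta=\min(m,Y,L),\qquad\Omega=\{v>0,\ p>0,\ \Theta>0\}.$$
We have $L'=2\kappa(vg-L)$. For $\gamma\ge0$, we also have $Y=2(u-vg)$.

We call $(B,\gamma)$ **admissible** if $\gamma<0$, or if $\gamma\ge0$, $a<1$ and one of the following holds:

* (A1) $5\gamma^2+4\gamma\sqrt{2k}<1$;
* (A2) $A\le1/5$, $k\le2$ and $\gamma^2(1+\varepsilon)\le1$;
* (A3) $A\ge12$ and $8\gamma^2\le1$.

In these three cases $\gamma^2\le\rho$.

By (10), $Y\ge kpz^2(\alpha|\gamma|+2G_2z+O(z^2))$ for small $z$. On a compact set of admissible parameters, $G_2$ is positive near $\gamma=0$. All tail orbits therefore lie in $\Omega$ for large $\xi$, uniformly on such a set.

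Let $(\xi_0,\infty)$ be the maximal interval on which a tail orbit lies in $\Omega$, and let $I$ be its closure in $\mathbb R$. On $I$, $u$ and $v$ increase and $n$ does not. We call $\xi\in I$ a *record point* if $g\le g(\xi)$ on $[\xi,\infty)$. If $\gamma\le0$, then $r\ge0$, so every point is a record point and $g>\alpha$.

We introduce the energies
$$H=m+\tfrac n3-f,\qquad K=m+\tfrac n2-f,\qquad Q=m'+\theta m+kpY.$$
From (2) and (3),
$$Q=2vK+2\gamma^-(m+kp^2),\qquad H'=2vH-2\gamma(m+kp^2)-kgr,\tag{11}$$
$$K'=\sigma K+n(\gamma-v/2)-2\gamma kp^2-kgY\qquad(\gamma\ge0).\tag{12}$$

**Lemma 5.1.** The following hold on $I$.

1. We have $g>0$. If $n\equiv0$, then $m>0$.
2. At a point where $v,p>0$, we have $Q>0$ provided $\gamma\le0$, or $n\equiv0$, or $v\ge2\gamma$.
3. If $\gamma\ge0$, then $H\ge0$ at every record point.

**Proof.** 1. At a last zero of $g$, we would have $g'=-2(u-\gamma)\le-2(\kappa-\gamma)<0$, which is impossible. If $n\equiv0$, then $Rm$ decreases strictly to $0$ by (3).

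2. If $\gamma>0$, then by (12) $RK$ decreases strictly to $0$ to the right of the point considered.

If $\gamma\le0$, then (3) and (4) give
$$Q'=\sigma Q+2Kv'-nv^2-kr(2u-r).$$
Here $2vK\le Q$ and $kp(2u-r)=\sigma m+nv-Q$. Hence $Q'<(\sigma+v'/v+r/p)Q$ in $\Omega$, and $RQ/(vp)$ decreases strictly to $0$.

3. Let $S(\zeta)=\exp(-2\int_\xi^\zeta v)$. By (11), $(SH)'\le\frac k2S(g^2)'$. Integrating by parts,
$$H(\xi)\ge\frac k2\Big(g(\xi)^2-\int_\xi^\infty2vSg^2\Big)\ge0.\qquad∎$$

### 5.2 A barrier in the phase plane $(v,g)$

Set
$$\hat u=gv+\gamma p,\qquad\Xi(v,g)=1+\varepsilon v(v-2\gamma)-\hat u^2,\qquad\psi(g)=k(1-g)\Big(2g-\frac\varepsilon g\Big).$$
Along an orbit,
$$u-\hat u=r/2,\qquad\Xi=M+u^2-\hat u^2.\tag{13}$$

**Lemma 5.2.** Under (A2) or (A3), $\Xi(v,g)\ge\psi(g)$ at every point of $I$ where $g>\alpha$.

**Proof.** For $g\in(\alpha,1]$, write $\beta=\varepsilon/g^2$, $d=1-\beta$ and $y=\hat u-\gamma=g(v-\gamma)$.

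*Step 1.* We claim that
$$2\psi+\beta g\psi'=k\big[4g(1-g)-2\varepsilon+\varepsilon^2/g^3\big]\le2.\tag{14}$$
Under (A3), $\alpha=A/(A+2a)>3/4$. Thus $\psi'=k(2-4g+\beta)\le0$ and $\psi\le\psi(\alpha)=a<1$.

Under (A2), the bracket is at most $1$ when $g\ge1/2$. When $g<1/2$, convexity in $\varepsilon\in[0,g^2]$ bounds it by $5g-6g^2\le25/24$. So it can exceed $1$ only if $g>1/3$ and $\varepsilon>2g^3>2/27$. In that case $k<27/20$, and (14) still holds.

*Step 2.* We have
$$\partial_v\Xi=-2g(\hat u-\beta y)=-2g(d\hat u+\beta\gamma)\le0,\qquad\partial_g\Xi=-2\hat uy/g.$$
Let $T(\xi)=\sup_{[\xi,\infty)}g$. On the interval where $T>\alpha$, consider the locally Lipschitz function $D=\Xi(v,T)-\psi(T)$. We show that $D'\le0$ almost everywhere on $\{D\le0\}$.

Away from record points, $T$ is locally constant and the claim is clear. At almost every record point, $T'=-r\le0$ and
$$D'=-2g(\hat u-\beta y)m/\varepsilon+r\,(2\hat uy/g+\psi').$$
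Lemma 5.1(3) gives $M\ge\max(m,2f-m)$. Since $\psi=(1+d)f$, it follows from $D\le0$ and (13) that
$$0\le\hat ur\le\Xi-M\le\psi-M\le dm.$$
If $2\hat uy/g+\psi'\le0$, we are done. Otherwise,
$$\frac{\beta g\hat u}{m}D'\le-2\hat u(\gamma+d^2y)+d\beta g\psi'.$$
Using $y\ge-g\gamma$, we find
$$\hat u(\gamma+d^2y)-d(1-\Xi)=\gamma\big[\gamma(\beta-d\varepsilon)+\beta^2y\big]\ge\gamma^2\beta(1-dg^2-\beta g)\ge0.$$
As $\Xi\le\psi$, inequality (14) yields $D'\le0$.

*Step 3.* Record points accumulate at the right end of the interval $\{T>\alpha\}$, with $g\to\alpha$. At these points, $D\ge M-\psi\ge-df\to0$. By Step 2, if $D(\xi_1)<0$, then $D\le D(\xi_1)$ to the right of $\xi_1$. Hence $D\ge0$.

Finally, if $g(\xi)>\alpha$, the last point $\zeta\ge\xi$ with $g(\zeta)=g(\xi)$ is a record point. We conclude from $v(\xi)\le v(\zeta)$ and $\partial_v\Xi\le0$. ∎

### 5.3 How orbits leave $\Omega$

**Proposition 5.3.** Let the parameters be admissible and $\xi_0>-\infty$. Then one of $v,p,m,Y,L$ vanishes at $\xi_0$ with a positive derivative. Moreover, at $\xi_0$, $p=0$ implies $Y,L>0$, and $v=0$ implies $m>0$.

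**Proof.** All quantities are evaluated at $\xi_0$. For each of the five functions that vanishes there, the first nonzero derivative must be positive.

*Step 1: the faces $p=0$, $v=0$ and $L=0$.* If $p=r=0$, then $p''=-2m/\varepsilon$ forces $m=0$, and $p'''=-2nv/\varepsilon$ forces $nv=0$. The point is then an equilibrium, which is impossible. So $p=0$ implies $Y=r=2(u-v)>0$ and $L=u>0$.

If $v=m=0$, then $m'=-2kup$ forces $p=0$, and then $m''=-2kur<0$. So $v=0$ implies $m>0$.

We may now assume $v,p>0$. If $L=0$, then $L'=2\kappa vg>0$. It remains to exclude double zeros of $Y$ and $m$.

*Step 2: suppose $Y=Y'=0$.* From (3),
$$\frac{2gm}\varepsilon=p\big(2k-\theta(\sigma+\theta)\big),\qquad0\le Y''=-\frac2\varepsilon(gQ+2\theta pm).\tag{15}$$
Thus $Q\le0$, and Lemma 5.1(2) gives $0<v<2\gamma$. Therefore
$$u=vg,\qquad m=\varepsilon p(k-2\gamma v)/g,\qquad M\le2f-m,\qquad\rho\le u^2+2f.$$

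Under (A1), $u<2\gamma$ and $f\le ku/\kappa\le\sqrt{2k}\,u$. This contradicts the last inequality.

Assume (A2) or (A3). If $g>\alpha$, then (13) gives
$$\Xi<2f-m-2\gamma pu=\psi+2\gamma vp(\varepsilon/g-g)<\psi,$$
contrary to Lemma 5.2. Hence $g\le\alpha$.

Under (A2), $m\ge0$ gives $v^2<2\gamma v\le k$. So $\rho<k(g^2+2pg)\le k$. Since $\rho\ge1/(1+\varepsilon)$ and $2k\varepsilon\le1/5$,
$$\text{(A2) and }k>\rho/2\quad\Longrightarrow\quad\alpha<\tfrac12,\quad A/\rho<\tfrac14,\quad k/\rho\le2.1.\tag{16}$$
With $\ell=kp/u$, the condition $L\ge0$ reads $\ell(\ell+2\gamma)\le2k$, that is,
$$\frac k{v^2}\Big(\frac pg\Big)^2+\frac{2\gamma}v\,\frac pg\le2.$$
Hence $p<g$, and $g>1/2>\alpha$. This is a contradiction.

Under (A3), the inequality in (15) and $v<2\gamma$ give $m\le gf$. As $g\le\alpha$, we also have $m\ge gp(k-2\gamma v)$. So $kp\le2\gamma v$, and
$$1-2\gamma v\le M\le gp(k+2\gamma v)\le2\gamma v.$$
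Thus $8\gamma^2>1$, again a contradiction.

*Step 3: suppose $m=m'=0$.* Put
$$\ell=kp/u,\qquad\vartheta=-r/p,\qquad s=\vartheta+\sigma,\qquad q=v/u.$$
Then $nv=2kup$, and (4) gives $0\le m''=2kup(\vartheta-v-\ell)$. Since $Y\ge0$, we obtain $\gamma>0$ and $v+\ell\le\vartheta\le2\gamma$.

On $I$, $\vartheta'\ge\vartheta(\vartheta+\sigma)-2k$ and $\sigma$ increases. If $\vartheta s>2k$ at $\xi_0$, then $\vartheta$ would increase forever, whereas $\vartheta\to0$. Together with the definitions of $r$ and $m$, this gives
$$\vartheta s\le2k,\qquad s\ge3v+\ell-2\gamma,\qquad q=1+\frac{\ell s}{2k},\qquad v^2+2v\ell\ge\rho q^2.\tag{17}$$
We shall also use $(3v+\ell)^2\ge5(v^2+2v\ell)$.

Suppose $s\le0$. Then $2\gamma\ge3v+\ell$, and $\ell(\ell+2\gamma)\le2k$ gives
$$\sqrt\rho\,q\ge\gamma q\ge\gamma\,\frac{3v+2\ell}{\ell+2\gamma}\ge\frac{3v+\ell}2.$$
This contradicts (17). Hence $s>0$ and $q>1$. It follows that $4\gamma^2\ge(v+\ell)^2>\rho\ge1-\gamma^2$, which rules out (A1) and (A3).

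Assume (A2). Until further notice, divide $v,\ell,\vartheta,s,\gamma$ by $\sqrt\rho$ and $k$ by $\rho$. Then (17) holds with $\rho=1$ and $\gamma\le1$, and $q<v+\ell\le2$.

*Case $k\le1/2$.* We have $v<1$, since otherwise $\vartheta s>1$. From $q\ge1+\ell s$ and (17),
$$0<1-v^2<2\ell\big(2(1-v)-\ell\big)\le2(1-v)^2.$$
Thus $v<1/3$ and $\ell<2(1-v)$. Then $v^2+2v\ell<4v-3v^2<1$, a contradiction.

*Case $k>1/2$.* Now (16) applies. By (17),
$$\frac sv\ge\frac52+\frac{q^2}{2v^2}-\frac2v\ge\frac52-\frac2{q^2},\qquad p=\frac{2v}s\Big(1-\frac1q\Big)\le\frac{4q(q-1)}{5q^2-4}.\tag{18}$$
The last expression increases with $q$ and equals $1/2$ at $q=2$. So $g>1/2>\alpha$.

In the original units, Lemma 5.2 and (13) give
$$2f-\frac{Ap}{2g}=\psi\le\Xi<n-\vartheta pu=2f-\frac pq\big[\vartheta(v+\ell)-2\gamma\ell\big].$$
Back in the rescaled units, this implies
$$2g\mu<\frac14,\qquad\text{where }\ \mu:=\frac{q^2-1+(1-\ell)^2}q.\tag{19}$$

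If $q\ge8/7$, then $\mu\ge15/56$, and (19) fails.

If $q<8/7$, then (18) gives $g>23/31$. Put $h=q-1$. From $s\ge\sqrt5\,q-2$ and $2k\le4.2$, we get
$$\ell\le\frac{4.2\,h}{0.236+2.236\,h}\le\frac13+6h,$$
where the second inequality amounts to a quadratic with negative discriminant. Consequently,
$$1.83\,h+(1-\ell)^2\ge0.305\,\big(\ell-\tfrac13\big)+(1-\ell)^2>0.17,$$
so $\mu>0.17$. Then $2g\mu>0.252$, and (19) fails again. ∎

### 5.4 A double shooting argument

The equilibria of (2) in $\overline\Omega$ are
$$O:\ n=1,\ u=v=p=0,\qquad E:\ n=p=0,\ u=v=v_E,$$
where $v_E>0$ solves $v_E^2=1+\varepsilon v_E(v_E-2\gamma)$.

If $\xi_0=-\infty$, the orbit is bounded backwards, because $0<p<1$ and $m>0$. By the monotonicity of $u,v,n$, it converges to $O$ or to $E$. In the first case it is a Gaussian front, with $-(\log\tilde N)''=m>0$. In the second case $n\equiv0$.

The **end point** of a tail orbit is its value, or its limit, at $\xi_0$. We define the shooting map
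$$\Phi(\nu,B,\gamma)=(v-\Theta,\ p-\Theta)\quad\text{at the end point}.$$
At that point, $\min(v,p,\Theta)=0$. So $\Phi$ lies in the closed first quadrant exactly when $\Theta=0$. By Proposition 5.3, $\Phi=0$ exactly when the end point is $O$.

**Lemma 5.4.** The map $\Phi$ is continuous on compact sets of admissible parameters. The end point itself is continuous wherever it differs from $O$.

**Proof.** If $\xi_0$ is finite, this follows from Proposition 5.3.

If the end point is $O$, nearby orbits reach a point of $\Omega$ where $u,v$ are small. At their end points $u,v$ are smaller still, $p\le u/\kappa$ and $\Theta\le u$. So $\Phi$ is small.

Let the end point be $E$, and suppose continuity fails. Then a sequence of orbits travels inside $\Omega$ from a fixed small distance of $E$ to points tending to $E$. In the limit we obtain a nonconstant forward orbit in $\overline\Omega$ that stays near $E$. By monotonicity, it converges to $E$. If $\gamma\le0$, then $r\ge0$ forces $p\equiv0$, so this orbit is constant, a contradiction.

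Let $\gamma>0$. By (2) and (3), $X=(n,p,m,r)$ solves a linear system whose matrix converges along any orbit tending to $E$ as $\xi\to\pm\infty$. Normalize translates of $X$ at points where $|X|$ dominates all its values in that direction. In the limit, we get a nonzero solution of the limiting system that satisfies $n,p,m,Y\ge0$ and is bounded for $\pm\xi\ge0$.

Such solutions form an invariant cone. There is therefore an eigenvector with these signs and with eigenvalue $\lambda$ satisfying $\pm\lambda\le0$. It has $p>0$, since $p=0$ would force $r=m=n=0$. With $v,\sigma$ evaluated at $E$,
$$\lambda\ge-2\gamma,\qquad(\lambda+v)n=0,\qquad\frac{2m}\varepsilon=p\big(2k+\lambda(\sigma-\lambda)\big).$$
If $n=0$, then also $(\sigma-\lambda)m=2kvp$. Hence $\lambda<\sigma$ and
$$(\sigma-\lambda)\big(2k+\lambda(\sigma-\lambda)\big)=4kv/\varepsilon.\tag{20}$$

For the tail orbit, $n=0$ and $\lambda\ge0$. As $4kv/\varepsilon>2k\sigma$, equation (20) gives $\sigma>\sqrt{2k}$.

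For the forward orbit, $-2\gamma\le\lambda\le0$. If $n=0$, the left side of (20) is at most $4kv$, which is impossible. So $n>0$ and $\lambda=-v$. Then $v\le2\gamma$, hence $\sigma\le v$. Now $m\ge0$ gives $2k\ge v(\sigma+v)\ge2\sigma^2$, a contradiction. ∎

Suppose the orbit $n\equiv0$ ends with $Y=0<p$. Then $Y'\ge0$, and $Q>0$ by Lemma 5.1(2). These give
$$gm\le\varepsilon kp,\qquad ug<\varepsilon(v+\gamma^-).\tag{21}$$

**Definition 5.5.** An admissible parameter is *fast* if every tail orbit ends with $p>0$. It is *slow* if no tail orbit ends with $L=0$ and $n\le1$, and the orbit $n\equiv0$ does not end with $Y=0<p$.

**Proposition 5.6.** Consider a path of admissible parameters, indexed by $t\in[0,1]$, which is slow at $t=0$ and fast at $t=1$. Then $\Phi$ has winding number $\pm1$ on the boundary of $[0,\eta]\times[0,1]$. In particular, some $t\in(0,1)$ carries a Gaussian front.

**Proof.** By Proposition 5.3, an end point with $v=\Theta=0$ has $L=0$ and $n\le1$. Slowness and (9) thus show that $\Phi$ avoids the ray $\{0\}\times[0,\infty)$ on the sides $t=0$ and $\nu=\eta$.

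On the side $\nu=0$, no end point equals $O$. We claim that $p$ is bounded away from $0$ among the end points with $\Theta=0<p$. Otherwise, by Lemma 5.4, a sequence of them converges to an end point with $\Theta=p=0$. This limit is $E$, by Proposition 5.3 and Lemma 5.1(1). Along the sequence, eventually $m,L>0$, so $Y=0$. Then (21) gives $v_E\le\varepsilon(v_E+\gamma^-)$, which contradicts $\varepsilon<1$ or the equation for $v_E$.

By this claim and fastness, for small $\delta>0$ the map $\Phi$ avoids the ray $\{(s,\delta s):s\ge0\}$ on the sides $\nu=0$ and $t=1$.

At the corner $(\eta,1)$, the end point has $v,p>0$. So $\Phi$ lies in the open acute sector between the two rays, once $\delta$ is small. At the corner $(0,0)$, slowness places $\Phi$ outside the closure of this sector. The variations of $\arg\Phi$ along the two boundary arcs joining these corners therefore differ by $2\pi$. ∎

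### 5.5 Slow and fast parameters

**Lemma 5.7.** The following parameters are slow:

* (S1) $B$ is fixed and $\gamma=-\chi$, with $\chi$ large;
* (S2) $\gamma=0$ and $B$ is close to $A/\sqrt2$.

**Proof.** (S1) Suppose an orbit ends with $u\le1$ and $n\le1$. On its part where $1<u\le1+k$, (3) gives
$$m\le2k\int_0^\infty(u+ks)e^{-2\chi s}\,ds=O(1/\chi).$$
Since $2\varepsilon\chi v\le u^2+m$, we get $v\le1/2$ there, and so $r\ge1$. Integrating $kp\,dp/du=r$ gives $k/2\ge k$, which is absurd. As $\kappa\to0$, this excludes end points with $L=0$ and $n\le1$.

Suppose the orbit $n\equiv0$ ends with $Y=0<p$. Then $g(v+\chi)=u+\chi$, so $v\ge u>1$. By (21), $m\le k$ and
$$u(u+\chi)<\varepsilon(v+\chi)^2=u^2+\varepsilon\chi^2+m-1.$$
Hence $u<\varepsilon\chi+k/\chi$. But $u^2\ge2\varepsilon\chi v-k$ gives $u\ge2\varepsilon\chi-k$. These bounds are incompatible for large $\chi$.

(S2) At an end point with $Y=0<p$ and $n\equiv0$, (21) would give $g<\alpha$, which is false.

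Next, $R\,[m+n/3-k(1-\alpha)g]$ has derivative $2kRu(g-\alpha)\ge0$ and tends to $0$. So $M\le3k(1-\alpha)$. Where $L=0$, we also have $M\ge1-k(1-\alpha)^2/2$. This is impossible for $\alpha$ near $1$. ∎

**Lemma 5.8.** An admissible parameter is fast in each of these cases:

* (F1) $\gamma=(1+\varepsilon)^{-1/2}$;
* (F2) $A\le1/5$, $k\ge2$ and $\gamma=0$;
* (F3) $A\ge12$ and $\gamma=8^{-1/2}$;
* (F4) $\gamma\le0$, and $(B,\gamma)$ is close enough to a given $(B_0,0)$ with $B_0\ge(A+2)/\sqrt2$.

**Proof.** Suppose an orbit ends with $p=0$. Then $u\ge v$ at its end point.

(F1) Here $\rho=\gamma^2$, and (7) gives $v>\gamma$ at the end point. So $M\le\gamma^2-v^2+\varepsilon(v-\gamma)^2<0$, which is impossible.

(F2) Here $\varepsilon\le1/20$, and $g$ decreases from $1$ to $\alpha$. By Lemma 5.1(3) and (13),
$$\max(f,\,3f-2m)\le M\le1-(g^2-\varepsilon)v^2-r^2/4.$$
At $g=1/2$, this gives $v^2\le5/2$.

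Where $h:=6g(1-g)-1$ is positive, it also gives $r^2/4\le2m-h\le m^2/h$. Thus $-dv/dg=m/(\varepsilon r)\ge10\sqrt h$, and
$$v\big|_{g=1/2}\ge10\int_{1/2}^{1/2+1/\sqrt{12}}\sqrt h\,dg=\frac{10\pi}{8\sqrt6}>1.6>\sqrt{5/2}.$$

(F3) Here $k>6$. Since $u\ge vg$, we have $M<1-2\gamma v+v^2(1-g^2)$ for $v>2\gamma$, while $M\le1$ for $v\le2\gamma$. In particular, $v<\sqrt2$ at the end point.

At $v=\sqrt2$, Lemma 5.1(2) gives $kpg\le M\le2(1-g^2)$, so $g<1/2$. Follow the orbit backwards until it first reaches $g=1/2$.

The energy $K$ stays positive on the way. Indeed, at a zero of $K$ we would have $n\le2f\le2kp^2$, and so $K'<0$ by (12). At $g=1/2$ we obtain $k/4\le M\le3/2$, contrary to $k>6$.

(F4) Suppose such orbits exist along a sequence of parameters tending to $(B_0,0)$. They lie in $\Omega$ for $\xi>0$, because $p>0$ on the graph of Section 4.2. A subsequence converges to a tail orbit with $\gamma=0$, $a\ge1$, and $r\ge0$ for $\xi\ge0$.

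For this orbit, $d_1=u-\alpha v$ and $d_2=g-\alpha$ are nonnegative for $\xi\ge0$, and they tend to $0$ by (8). They satisfy
$$d_1'=\Big(\frac u\alpha+v\Big)d_1-kd_2+\frac{a-1+n}\alpha,\qquad d_2'=2vd_2-2d_1.$$
So $d_1+d_2$ is eventually nondecreasing, and must vanish. This forces $a=1$ and $n\equiv0$.

The limit is thus the explicit solution $g\equiv\alpha$, $u=\alpha v$, with $u$ affine. It corresponds to the linear cline of the density-independent model in [4]. Followed backwards, it reaches $L<0$ while $p=1-\alpha$. Nearby orbits therefore end with $p>0$, a contradiction. ∎

### 5.6 Gathering the results

**Proof of Theorem 2.4.** For the first point, fix $B$ and let $\gamma$ increase from $-\chi$ to a small negative value. Proposition 5.6 applies, by (S1) and (F4).

For the second point, take $\gamma=0$. Let $B$ run from slightly above $A/\sqrt2$ to slightly below $(A+2)/\sqrt2$. By (S2) and (F4), the winding number is $\pm1$.

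For small $|c|$, the path $\gamma=c/(2\alpha)$ over the same values of $B$ is admissible, by (A1) when $c\ge0$. Lemma 5.4 shows that the winding number is unchanged. Hence $\Phi$ vanishes somewhere over this path. ∎

**Proof of Theorem 2.3.** Necessity is Proposition 2.2, and the case $a\ge1$ is Theorem 2.4(1).

Let $0<a<1$. Fix $B$ and apply Proposition 5.6, starting from (S1) and increasing $\gamma$ up to:

* $(1+\varepsilon)^{-1/2}$ if $A\le1/5$ and $k<2$, using (A2) and (F1);
* $0$ if $A\le1/5$ and $k\ge2$, using (F2), which gives $c<0$;
* $8^{-1/2}$ if $A\ge12$, using (A3) and (F3).

Finally, suppose one of these fronts has $\gamma\le0$. The flux $J=n^2g$ satisfies $J'=-2n^2(u-\gamma p)$, so it decreases from $1$ to $0$. Moreover,
$$\big[n^2(m+n/3)\big]'=-2n^2(kup+\gamma m).$$
Since $g>\max(J,\alpha)$, integration gives
$$\frac13\le k\int_0^1p\,dJ<k\int_0^1\big(1-\max(J,\alpha)\big)\,dJ=\frac{k(1-\varepsilon)}2.$$
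Thus $c\le0$ implies $B^2>\frac23A+\frac12A^2$. ∎

## 6 Discussion and extensions

### 6.1 Summary of the results

Fronts with unbounded maladaptation exist in the full Kirkpatrick–Barton system for every genetic variance, with speeds of either sign. For $A\notin(1/5,12)$, we have determined exactly which gradients carry a Gaussian front.

### 6.2 Open questions

For $1/5<A<12$, our result is partial: Theorem 2.4 is not shown to cover every $B>A/\sqrt2$. We conjecture that the existence criterion of Theorem 2.3 still holds. By (S1) and (F1), it would suffice to exclude the two tangencies of Proposition 5.3 for all $0<\gamma\le(1+\varepsilon)^{-1/2}$.

We have not proved that the speed is unique or that it decreases with $B$. Nor have we treated unbounded fronts at the critical gradient $B=A/\sqrt2$. The stability of Gaussian fronts, and their selection by localized initial data, also remain open.

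## References

[1] H. Berestycki, B. Nicolaenko, B. Scheurer. Traveling wave solutions to combustion models and their singular limits. *SIAM J. Math. Anal.* 16 (1985).

[2] A. Berman, R. J. Plemmons. *Nonnegative Matrices in the Mathematical Sciences*. SIAM, 1994.

[3] A. Kelley. The stable, center-stable, center, center-unstable, unstable manifolds. *J. Differential Equations* 3 (1967).

[4] M. Kirkpatrick, N. H. Barton. Evolution of a species' range. *Amer. Nat.* 150 (1997), 1–23.

[5] S. Latrach, N. Vauchelet, H. Zaag. Blocking of bistable front propagation: application to Wolbachia population replacement. arXiv:2610.13497.

[6] J. Méndez-Vera, G. Raoul, F. Massol, N. Loeuille. Effects of variations in adaptation potential on invasion speeds and species ranges. bioRxiv 529735.

[7] J. R. Miller. Invasion waves and pinning in the Kirkpatrick–Barton model of evolutionary range dynamics. *J. Math. Biol.* 78 (2019).

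[8] J. R. Miller, H. Zeng. Range limits in spatially explicit models of quantitative traits. *J. Math. Biol.* 68 (2014).

[9] S. Mirrahimi, G. Raoul. Dynamics of sexual populations structured by a space variable and a phenotypical trait. *Theor. Popul. Biol.* 84 (2013), 87–103.

[10] G. Nadin, M. Strugarek, N. Vauchelet. Hindrances to bistable front propagation: application to *Wolbachia* invasion. arXiv:1701.05381.

[11] G. Raoul. Macroscopic limit from a structured population model to the Kirkpatrick–Barton model. *Bull. Sci. Math.* 205 (2025), 103697.

[12] T. Ważewski. Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires. *Ann. Soc. Polon. Math.* 20 (1947).
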